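\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Vbb}{\mathbb{V}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Risk}{\mathfrak{R}_{n,m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ds}{\,\frac{\mathrm{d}s}{s}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title{Minimax Estimation of Bures--Wasserstein Barycentres\\ from Sampled Curves}
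\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the Bures--Wasserstein barycentre of a random covariance operator can be estimated when each of $n$ independent copies is seen only through $m$ Gaussian curves. Suppose the operators lie between $R$ and $\kappa R$, where $R$ has eigenvalues of order $j^{-\alpha}$, and put $\rho=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. For all $n$ and $m$, the minimax squared risk is
\[
n^{-1}+\rho^{2m}+m^{1-\alpha}\exp\Big(-\sqrt{8(\alpha-1)\log(1/\rho)\log n}\Big),
\]
up to powers of $\log n$ in the last two terms. The constants in both exponents are exact. In particular the barycentre is not identifiable for any fixed $m$, and we locate the number of curves at which root-$n$ estimation becomes possible. Above this threshold, we construct an estimator that is asymptotically equivalent to the barycentre of the unobserved operators. The customary barycentre of sample covariances is not rate optimal. The upper bound rests on a polynomial approximation of optimal transport maps whose degree varies with frequency, and the lower bound on entropy contraction along a chain of random frames.

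\medskip
\noindent\textbf{MSC2020 classes:} 62R10, 62R20, 62C20, 60B12, 49Q22
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A covariance operator records how a random function fluctuates. In many studies it is these fluctuations, and not the mean curves, that are to be compared or averaged across subjects. The usual model is a random non-negative trace-class operator $\Sigma$ on a separable Hilbert space $\Hbb$. Its centre is the barycentre, or Fr\'echet mean,
\[
\Xi=\operatorname*{arg\,min}_{Q}\ \E\,\Pi^2(Q,\Sigma),
\]
where the Bures--Wasserstein distance $\Pi$ is the 2-Wasserstein distance between the corresponding centred Gaussian measures.

Large sample theory for $\Xi$ deals with the barycentre $\widehat\Xi_n$ of independent copies $\Sigma_1,\dots,\Sigma_n$. Kroshnin, Spokoiny and Suvorikova \cite{KSS} proved a central limit theorem for matrices, and Le Gouic et al.\ \cite{LPRS} gave dimension-free rates under a condition on geodesics. Santoro and Panaretos \cite{SP} developed the law of large numbers and central limit theory in Hilbert space, and Jaffe and Santoro \cite{JS} the large deviations.

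All of this theory takes the $\Sigma_i$ as data. But a covariance operator is not observed. One sees $m$ curves from subject $i$, and in practice $\Sigma_i$ is replaced by their sample covariance \cite{Pigoli,MPZ22}. This operator has rank at most $m$, whereas the limit theory asks for injective ones. Moreover its error does not average out as $n$ grows, because the barycentre is non-linear. So what can be learnt about $\Xi$ from $n$ groups of $m$ curves, and how large must $m$ be before the existing theory can be used?

We answer both questions. Assume that $R\preceq\Sigma\preceq\kappa R$, and that the eigenvalues of $R$ are of order $j^{-\alpha}$. Our main result (Theorem~\ref{thm:minimax}) is that, up to powers of $\log n$ in the last two terms, the minimax risk for the loss $\Pi^2$ is
\begin{equation}\label{eq:rate}
\frac1n+\rho^{2m}+m^{1-\alpha}e^{-\gamma\sqrt{\log n}},\qquad
\rho=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\quad \gamma=\sqrt{8(\alpha-1)\log(1/\rho)}.
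\end{equation}
The first term is the price of sampling the subjects. The second remains when $n=\infty$, because laws with different barycentres can produce identically distributed data (Theorem~\ref{thm:ident}). The third is due to the infinite dimension. It shows that additional subjects can compensate for a shortage of curves, but more slowly than any power of $n$. The barycentre of sample covariances gains nothing of this kind: its risk is at least of order $m^{-\min(\alpha-1,2)}$ for every $n\ge2$ (Proposition~\ref{prop:plugin}).

Root-$n$ estimation therefore has a phase transition at $m\approx(ne^{-\gamma\sqrt{\log n}})^{1/(\alpha-1)}$. Above it we construct an estimator within $o(n^{-1/2})$ of $\widehat\Xi_n$, so that limit laws for $\widehat\Xi_n$ carry over to a statistic of the curves. Below it no estimator has risk of order $1/n$ (Corollary~\ref{cor:transition}). The upper bound holds for an arbitrary $R$ (Theorem~\ref{thm:upper}), and a version of it does not require $R$ to be known (Corollary~\ref{cor:adapt}).

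To our knowledge, no minimax rate was available for this problem. The closest work concerns sampled distributions on the real line, where the barycentre is an average of quantile functions. There, Bigot et al.\ \cite{BGKL} give risk bounds, and Peng et al.\ \cite{PSWG} show non-identifiability for bounded sample sizes. For covariance matrices, plug-in error bounds under two-sided eigenvalue bounds appear in \cite{PXZS}, and a random matrix correction of the affine-invariant mean in \cite{Bouchard}. Bias corrections for the Wasserstein \emph{distance} between two Gaussians are studied in \cite{TC,CLTZ}.

Several of our tools have precedents. Polynomial approximation for upper bounds, paired with moment matching for lower bounds, goes back to \cite{LNS,CL}. Kong and Valiant \cite{KV} estimate spectral moments of a covariance without bias from products of distinct observations. We also use spectral truncation as in \cite{Minsker18}, and mirror descent under relative smoothness as in \cite{LFN}. Hiding a signal along a long cycle is familiar from streaming complexity \cite{VY}, and Haar mixtures give lower bounds for quantum spectrum estimation in \cite{FOW}. Two further ingredients are needed here. One is an operator-valued approximation of the transport map whose degree adapts to the effective dimension at each frequency. The other is a family of laws for which the information about a whole orthogonal matrix decays geometrically along a chain. We prove this decay with the Brascamp--Lieb inequality of Barthe et al.\ \cite{BCLM}.

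\section{Motivating Applications}

\paragraph*{Groups of curves.}
In the analysis of variance and principal component analysis of covariance operators \cite{MPZ22}, each group contributes a sample of curves, and all later steps are anchored at an estimated barycentre. The rate \eqref{eq:rate} says how effort should be divided between groups and curves. For curves as rough as Brownian motion ($\alpha=2$), root-$n$ accuracy requires $m=n^{1-o(1)}$, which is nearly as many curves per group as there are groups. For smooth curves ($\alpha>3$), the barycentre of sample covariances needs $m\gtrsim\sqrt n$, while our estimator needs fewer than $n^{1/(\alpha-1)}$.

\paragraph*{Connectivity at high resolution.}
In neuroimaging, a subject's covariance over $d$ locations is estimated from a scan of length $m$, often with $m\ll d$. One might hope that a large cohort makes up for short scans. Corollary~\ref{cor:highdim} shows the limits of this hope, even for independent observations and well-conditioned matrices. If $m\le d^{1-\epsilon}$, then no cohort of size polynomial in $d$ allows uniformly consistent estimation of the barycentre.

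\section{Background and Notation}

\subsection{Preliminaries}

We write $\|\cdot\|_\infty$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms, and $\|A\|_Q=\|AQ^{1/2}\|_2$. A \emph{covariance} is a non-negative trace-class operator. The compression of $F$ to a closed subspace $\Vbb$ is denoted by $F_\Vbb$. For a random matrix $X$, put
\[
\|X\|_*=\|\E X^*X\|_\infty^{1/2}.
\]
This is a norm, and it is submultiplicative on independent factors. Moreover $\E\|XA\|_2^2\le\|X\|_*^2\|A\|_2^2$ for deterministic $A$.

We use Bernstein's inequality in the following form \cite{Tropp,Minsker17}. Let $Z_i$ be independent, centred, self-adjoint Hilbert--Schmidt operators with $\|Z_i\|_\infty\le L$ and $\sum\E Z_i^2\preceq G$. Then
\begin{equation}\label{eq:bernstein}
\Pbb\Big(\Big\|\sum Z_i\Big\|_\infty\ge u\Big)\le C\,\frac{\tr G}{\|G\|_\infty}\exp\Big(-\frac{u^2}{2\|G\|_\infty+2Lu/3}\Big).
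\end{equation}
We also use the Donsker--Varadhan inequality $\int f\dd\mu\le\KL(\mu\|\nu)+\log\int e^f\dd\nu$, and the identity
\begin{equation}\label{eq:sqrt}
\sqrt x=\frac2\pi\int_0^\infty\Big(1-\frac{s^2}{s^2+x}\Big)\dd s .
\end{equation}
Finally, if $\phi(u)$ is a constant multiple of $\prod_{i=0}^k(u+y_i)^{-1}$, with $k\ge1$ and all $y_i\ge1$, then
\begin{equation}\label{eq:sign}
\Big|\int_0^\infty s^2\phi(s^2)\dd s\Big|\ge|\phi(0)|\int_0^\infty\frac{s^2\dd s}{(1+s^2)^{k+1}}\ge c\,k^{-3/2}|\phi(0)|.
\end{equation}

\subsection{The Bures--Wasserstein Distance and Optimal Maps}

For covariances $F$ and $G$ we have $\Pi^2(F,G)=\tr F+\tr G-2\tr(F^{1/2}GF^{1/2})^{1/2}$. Also, $\Pi(F,G)$ is the infimum of $\|A-B\|_2$ over factorisations $AA^*=F$, $BB^*=G$. In finite dimensions the infimum is attained, and one may fix $A=F^{1/2}$; see \cite{BJL,MPZ19}. The Araki--Yamagami inequality \cite{AY} then gives
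\begin{equation}\label{eq:AY}
\|F^{1/2}-G^{1/2}\|_2^2\le2\,\Pi^2(F,G).
\end{equation}
Projecting a coupling onto $\Vbb$ and $\Vbb^\perp$ shows that
\begin{equation}\label{eq:split}
\Pi^2(F,G)\ge\Pi^2(F_\Vbb,G_\Vbb)+\Pi^2(F_{\Vbb^\perp},G_{\Vbb^\perp}).
\end{equation}
Equality holds if $\Vbb$ is invariant under both operators, or if one of them vanishes on $\Vbb^\perp$.

In finite dimensions, for $Q,\Sigma\succ0$, the optimal map $T=T_Q^\Sigma$ is the unique positive solution of $TQT=\Sigma$. It is given by
\begin{equation}\label{eq:map}
T_Q^\Sigma=\frac2\pi\int_0^\infty(Q+s^2\Sigma^{-1})^{-1}\dd s .
\end{equation}
It is increasing and $\frac12$-homogeneous in $\Sigma$, so that
\begin{equation}\label{eq:mono}
R\preceq\Sigma\preceq\kappa R\quad\Longrightarrow\quad T_Q^R\preceq T_Q^\Sigma\preceq\sqrt\kappa\,T_Q^R .
\end{equation}
The function $\Pi^2(\cdot,\Sigma)$ has gradient $I-T_Q^\Sigma$ at $Q$, and its Bregman divergence is
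\[
D_\Sigma(Q',Q)=\Pi^2(Q',\Sigma)-\Pi^2(Q,\Sigma)-\tr\big[(I-T_Q^\Sigma)(Q'-Q)\big].
\]
The first part of the next lemma is a form of the variance inequality of \cite{CMRS}.

\begin{lemma}\label{lem:bregman}
Let $\dim\Hbb<\infty$, $Q,\Sigma\succ0$ and $Q'\succeq0$.
\begin{enumerate}
\item[(i)] If $aI\preceq T_Q^\Sigma\preceq bI$, then $a\,\Pi^2(Q',Q)\le D_\Sigma(Q',Q)\le b\,\Pi^2(Q',Q)$.
\item[(ii)] For symmetric $A$, we have $|\tr A(Q'-Q)|\le2\|A\|_Q\,\Pi(Q',Q)+\|A\|_\infty\Pi^2(Q',Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=T_Q^\Sigma$. Since $\Sigma=TQT$,
\[
D_\Sigma(Q',Q)=\tr TQ'+\tr TQ-2\tr(Q'^{1/2}TQTQ'^{1/2})^{1/2}=\Pi^2(T^{1/2}Q'T^{1/2},T^{1/2}QT^{1/2}).
\]
The right side is the minimum of $\|T^{1/2}(A-B)\|_2^2$ over $AA^*=Q'$, $BB^*=Q$, which gives (i). For (ii), write $Q'=(Q^{1/2}+H)(Q^{1/2}+H)^*$ with $\|H\|_2=\Pi(Q',Q)$, and expand.
\end{proof}

\subsection{Barycentres of Comparable Covariances}

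For a covariance $R\succ0$ and $\kappa>1$, let $\Pcal(R,\kappa)$ be the set of laws under which $R\preceq\Sigma\preceq\kappa R$ almost surely. Each such law has a unique barycentre $\Xi$ \cite[Theorem 1]{SP}. In finite dimensions $\Xi\succ0$ and $\E T_\Xi^\Sigma=I$ \cite{AC,KSS}, so \eqref{eq:mono} gives
\begin{equation}\label{eq:fixed}
\kappa^{-1/2}I\preceq T_\Xi^R\preceq I .
\end{equation}
The following lemma lets us work with matrices throughout.

\begin{lemma}\label{lem:trunc}
Let $\Sigma$ have its law in $\Pcal(R,\kappa)$, let $\dim\Vbb<\infty$, and let $\Xi^\Vbb$ be the barycentre of $\Sigma_\Vbb$, extended by zero. Then $\Pi^2(\Xi,\Xi^\Vbb)\le\kappa(4+\sqrt\kappa)\tr R_{\Vbb^\perp}$. In particular, $\tr\Xi\le\kappa(4+\sqrt\kappa)\tr R$.
\end{lemma}

\begin{proof}
Put $\epsilon=\E\tr\Sigma_{\Vbb^\perp}\le\kappa\tr R_{\Vbb^\perp}$ and $F(Q)=\E\Pi^2(Q,\Sigma_\Vbb)$. By \eqref{eq:split} and the minimality of $\Xi$,
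\[
F(\Xi_\Vbb)+\E\Pi^2(\Xi_{\Vbb^\perp},\Sigma_{\Vbb^\perp})\le\E\Pi^2(\Xi^\Vbb,\Sigma)=F(\Xi^\Vbb)+\epsilon .
\]
By Lemma~\ref{lem:bregman}(i), \eqref{eq:mono} and \eqref{eq:fixed}, we have $F(\Xi_\Vbb)-F(\Xi^\Vbb)\ge\kappa^{-1/2}\Pi^2(\Xi_\Vbb,\Xi^\Vbb)$. Hence $\Pi^2(\Xi_\Vbb,\Xi^\Vbb)\le\sqrt\kappa\,\epsilon$ and $\E\Pi^2(\Xi_{\Vbb^\perp},\Sigma_{\Vbb^\perp})\le\epsilon$. The latter gives $\tr\Xi_{\Vbb^\perp}\le4\epsilon$. Finally, $\Pi^2(\Xi,\Xi^\Vbb)=\Pi^2(\Xi_\Vbb,\Xi^\Vbb)+\tr\Xi_{\Vbb^\perp}$.
\end{proof}

\section{Fr\'echet Means of Sampled Covariance Operators}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $R$, with eigenvectors $e_j$, and let $\tau(x)=\sum_{j>x}\lambda_j$. The following two assumptions are in force from now on.

\begin{enumerate}
\item[\textbf{A(1)}] The operators $\Sigma_1,\dots,\Sigma_n$ are independent with common law $P\in\Pcal(R,\kappa)$.
\item[\textbf{A(2)}] Given the $\Sigma_i$, the observations $X_{ij}$ ($i\le n$, $j\le m$) are independent, and $X_{ij}$ is centred Gaussian with covariance $\Sigma_i$.
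\end{enumerate}
For explicit rates we add a third.
\begin{enumerate}
\item[\textbf{B(1)}] $\dim\Hbb=\infty$ and $c_1j^{-\alpha}\le\lambda_j\le c_2j^{-\alpha}$ for all $j$, where $\alpha>1$.
\end{enumerate}

Assumption A(1) is the uniform version of the domination condition in \cite{SP}. We place no restriction on the size of $\kappa$, and the $\Sigma_i$ need not commute with $R$ or with each other. In Theorem~\ref{thm:upper}, Gaussianity enters only through the bound $\E[\langle X_{ij},u\rangle^4\mid\Sigma_i]\le3\langle\Sigma_iu,u\rangle^2$, where $3$ could be any constant. Assumption B(1) is the usual smoothness scale of functional data analysis.

Our object of study is the minimax risk
\[
\Risk(R,\kappa)=\inf_{\widetilde\Xi}\ \sup_{P\in\Pcal(R,\kappa)}\E\,\Pi^2(\widetilde\Xi,\Xi),
\]
where $\widetilde\Xi$ ranges over possibly randomised functions of the $X_{ij}$. We set $\ell=\log(en)$ and define $\rho$ and $\gamma$ by \eqref{eq:rate}. Note that $\kappa=(1+\rho)^2/(1-\rho)^2$.

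Positive constants $c$ and $C$ may change from line to line. They may depend on $\kappa$, uniformly on compact subsets of $(1,\infty)$. They may also depend on $\beta$ when we assume $m\le n^\beta$, and on $\alpha,c_1,c_2$ when we assume B(1).

\subsection{The Plug-in Barycentre}

We begin with the estimator in current use. It is biased even when all subjects share one covariance.

\begin{proposition}\label{prop:plugin}
Assume B(1), and let $P=\delta_R$ and $n\ge2$. Any barycentre $\check\Xi$ of the sample covariances $S_i=m^{-1}\sum_jX_{ij}\otimes X_{ij}$ satisfies $\E\,\Pi^2(\check\Xi,\Xi)\ge c\,m^{-\min(\alpha-1,2)}$.
\end{proposition}

\begin{proof}
By \eqref{eq:split}, $\check\Xi$ is supported on the span of the data. Choose $A_i$ with $A_iA_i^*=S_i$ and $\|A_i-\check\Xi^{1/2}\|_2=\Pi(S_i,\check\Xi)$, and let $\bar A$ be their average. Comparing $\check\Xi$ with the competitor $\bar A\bar A^*$ shows that $\check\Xi^{1/2}=\bar A$. Hence
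\[
\tr\check\Xi=\frac1n\sum_i\tr S_i-\frac1{2n^2}\sum_{i,i'}\|A_i-A_{i'}\|_2^2 .
\]
The variables $\|A_i^*e_1\|$ are independent copies of $(\lambda_1\chi^2_m/m)^{1/2}$, whose variance is at least $c/m$. So $\E\tr\check\Xi\le\tr R-c/m$, and $\E\Pi(\check\Xi,R)\ge(\tr R)^{1/2}-(\E\tr\check\Xi)^{1/2}\ge c/m$.

Next let $\mathsf P$ project onto the span of the $e_j$ with $D<j\le2D$. Since $A_i$ has rank at most $m$, we have $\tr(\mathsf PA_i)\le(m\tr\mathsf PS_i)^{1/2}$. Thus, for $D=\lceil Cm\rceil$,
\[
\E\tr(\mathsf P\check\Xi^{1/2})\le(mD\lambda_D)^{1/2}\le\tfrac12D\lambda_{2D}^{1/2}\le\tfrac12\tr(\mathsf PR^{1/2}).
\]
It follows that $\E\|\check\Xi^{1/2}-R^{1/2}\|_2^2\ge D\lambda_{2D}/4\ge cm^{1-\alpha}$, and \eqref{eq:AY} completes the proof.
\end{proof}

\subsection{Identifiability}

For fixed $m$, part of the bias cannot be removed by any method.

\begin{theorem}\label{thm:ident}
For every $m\ge1$ there are laws $P_+,P_-\in\Pcal(I_{2m+2},\kappa)$ under which the data have the same distribution for every $n$, and whose barycentres satisfy
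\[
\Pi^2(\Xi_+,\Xi_-)\ge c\,m^{-4}\rho^{2m}.
\]
\end{theorem}

\begin{proof}
Let $d=m+1$ and identify $\Rbb^{2d}$ with $\mathbb C^d$. Put $y(\vartheta)=(1+\rho^2+2\rho\cos\vartheta)/(1-\rho)^2$. The nodes $y_l=y(l\pi/d)$, for $l=0,\dots,d$, decrease from $\kappa$ to $1$. Let $w_l=1/d$, halved for $l=0$ and $l=d$, and define
\[
L(f)=\sum_{l=0}^d(-1)^lw_lf(y_l).
\]
Applied to $\cos(j\vartheta)$, the functional $L$ gives $1$ if $j\equiv d\pmod{2d}$ and $0$ otherwise. So it annihilates polynomials in $y$ of degree less than $d$, and is a multiple of the divided difference at the nodes. In particular $w_l$ is proportional to $\prod_{i\ne l}|y_l-y_i|^{-1}$.

Under $P_+$, draw an even index $l$ with probability $2w_l$; under $P_-$, draw an odd one. Then set $\Sigma=U\Lambda_lU^*$, where $\Lambda_l=\diag(y_i)_{i\ne l}$ and $U$ is Haar distributed on the unitary group.

\smallskip\noindent\emph{Step 1: the data have the same law.} Given $l$, the joint density of the $m$ curves of one subject is
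\[
p_l(z_1,\dots,z_m)=(2\pi)^{-dm}\prod_{i\ne l}y_i^{-m}\int e^{-\tr(U\Lambda_l^{-1}U^*S)}\dd U,\qquad S=\tfrac12\sum_jz_jz_j^* .
\]
Almost everywhere, $S$ has distinct eigenvalues $s_1>\dots>s_m>s_d=0$. Let $\Van$ denote the Vandermonde product. The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} evaluates the integral as
\[
c_d\,\frac{\det[e^{-s_j/y_i}]_{i\ne l,\,j\le d}}{\Van(s)\,\Van((1/y_i)_{i\ne l})}.
\]
Up to a sign depending only on $d$, we have $\Van((1/y_i)_{i\ne l})=\Van((y_i)_{i\ne l})\prod_{i\ne l}y_i^{-m}$. Also, $w_l/\Van((y_i)_{i\ne l})$ does not depend on $l$. Therefore
\[
\sum_l(-1)^lw_lp_l=h(S)\sum_l(-1)^l\det[e^{-s_j/y_i}]_{i\ne l,\,j\le d}
\]
for some function $h$. The last sum is the determinant of the matrix $[e^{-s_j/y_i}]$ bordered by a column of ones. It vanishes, because $s_d=0$ supplies a second such column.

\smallskip\noindent\emph{Step 2: the barycentres differ.} By unitary invariance, $\Xi_\pm=\zeta_\pm^2I$. The fixed-point equation gives $\zeta_\pm=d^{-1}(\sum_i\sqrt{y_i}-\E_\pm\sqrt{y_l})$. Hence
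\[
\Pi^2(\Xi_+,\Xi_-)=2d(\zeta_+-\zeta_-)^2=8d^{-1}L(\sqrt y)^2 .
\]
As $L$ is a divided difference, $\phi(u)=L((u+y)^{-1})$ is a multiple of $\prod_i(u+y_i)^{-1}$. The expansion $1/y(\vartheta)=\kappa^{-1/2}\sum_{j\in\mathbb Z}(-\rho)^{|j|}\cos(j\vartheta)$ gives $|\phi(0)|\ge2\kappa^{-1/2}\rho^d$. By \eqref{eq:sqrt} and \eqref{eq:sign}, $|L(\sqrt y)|\ge cd^{-3/2}\rho^d$.
\end{proof}

\subsection{Estimation of Optimal Maps}\label{sec:maps}

The barycentre solves $\E T_Q^\Sigma=I$, so our first task is to estimate $\E T_Q^\Sigma$ for a given $Q$. The idea is as follows. A polynomial of degree $k\le m$ in $\Sigma$ can be estimated without bias from one subject, and it can approximate $T_Q^\Sigma$ with error about $\rho^k$. In dimension $D\ge m$, however, its estimate has relative variance about $(D/m)^k$. We therefore decompose the map into frequencies, and at each frequency we use the highest degree that $n$ subjects can support.

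In this subsection $m\le n^\beta$, $n$ is larger than a constant, and $m\ge k_0$. The constant $k_0\ge2$ is chosen in Step 2 below. Put
\[
x_k=\frac{m\,n^{1/k}}{\ell^{15}},\qquad
\varepsilon_m=\tr(R)\Big(\frac1{n\ell}+m^2\rho^{2m}\Big)+\sum_{k\ge1}k^2\rho^{2k}\tau(x_k).
\]
Let $N$ be the number of indices $j\le x_{k_0}$ with $\lambda_j\ge\tr(R)/(n^3m)$. Then
\begin{equation}\label{eq:tail}
\tau(N)\le\tau(x_{k_0})+n^{-2}\tr R\le C\varepsilon_m .
\end{equation}
Suppose that $N\ge1$. We compress all curves and operators to the span of $e_1,\dots,e_N$ without changing notation, except that $\tr R$ and $\tau$ keep their original meaning. Define
\[
a=\frac1{2\sqrt\kappa},\qquad\Ycal=\{Y=Y^*:\ aI\preceq Y\preceq2I\}.
\]
To $Y\in\Ycal$ we associate $Q=Y^{-1}RY^{-1}$. Then $T_Q^R=Y$ and $\tr Q\le C\tr R$.

\begin{proposition}\label{prop:maps}
Fix $Y\in\Ycal$. Consider $\nu$ independent subjects with $m$ curves each, where $n/\ell^3\le\nu\le n$. Let their covariances satisfy $R\preceq\Sigma_i\preceq\kappa R$, and put $\bar T=\nu^{-1}\sum_i\E T_Q^{\Sigma_i}$. There is a symmetric statistic $\widehat T$ of the curves such that
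\[
\Pbb\big(\|\widehat T-\bar T\|_\infty>a/2\big)\le n^{-2},\qquad
\E\|\widehat T-\bar T\|_Q^2\le C\Big(\varepsilon_m+\frac{\tr R}\nu\Big).
\]
If the $\Sigma_i$ are deterministic, then $\tr(R)/\nu$ may be replaced by $\tr(R)/(\ell\nu)$.
\end{proposition}

\begin{proof}
In Steps 1--4 we consider one subject and condition on its covariance $\Sigma$.

\smallskip\noindent\emph{Step 1: decomposition into frequencies.} Let
\[
B=R^{1/2}Y^{-1}R^{1/2},\qquad K=B^{-1/2}R^{1/2},\qquad\Delta=R^{-1/2}\Sigma R^{-1/2}-I .
\]
Then $B^2=R^{1/2}QR^{1/2}$, $K^*K=Y$, $KQK^*=B$ and $0\preceq\Delta\preceq(\kappa-1)I$. In particular, for symmetric $A$,
\begin{equation}\label{eq:frame}
\|K^*AK\|_\infty\le2\|A\|_\infty,\qquad\|K^*AK\|_Q^2\le2\|AB^{1/2}\|_2^2 .
\end{equation}
The equation $TQT=\Sigma$ is solved by $T_Q^\Sigma=R^{1/2}B^{-1}(B^2+B\Delta B)^{1/2}B^{-1}R^{1/2}$. Applying \eqref{eq:sqrt} and the Woodbury identity, we get
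\begin{equation}\label{eq:rep}
T_Q^\Sigma=Y+K^*\Big(\int_0^\infty M_s\Gamma_sM_s\ds\Big)K,\qquad
\Gamma_s=\Delta-\Delta W_s(I+W_s\Delta W_s)^{-1}W_s\Delta,
\end{equation}
where
\[
W_s=B(s^2+B^2)^{-1/2},\qquad M_s=\sqrt{2/\pi}\;s^{3/2}B^{1/2}(s^2+B^2)^{-1}.
\]
These are contractions, and $\int_0^\infty M_s^2\dd s/s=I/2$. Define
\[
\Ncal(s)=\sum_{j\le N}\min(1,\lambda_j/s),\qquad g(s)=\min(1,\,s/\lambda_N,\,\lambda_1/s)^{1/2}.
\]
By the choice of $N$, we have $\int_0^\infty g(s)\dd s/s\le C\ell$. The eigenvalues $b_j$ of $B$ lie in $[\lambda_j/2,\lambda_j/a]$, and those of $M_s^2$ are at most $\min(b_j/s,s^3/b_j^3)$. Therefore
\begin{equation}\label{eq:spectral}
\begin{gathered}
\tr M_s^2+\tr W_s^2\le C\Ncal(s),\qquad\|M_s\|_\infty\le Cg(s),\\
\|M_sB^{1/2}\|_2^2\le Cg(s)^2s\Ncal(s),\qquad\int_0^u\|M_sB^{1/2}\|_2^2\ds\le Cu\Ncal(u).
\end{gathered}
\end{equation}
Clearly $s\Ncal(s)\le\tr R$. Splitting the sum $s\Ncal(s)=\sum_{j\le N}\min(s,\lambda_j)$ at $j=\Ncal(s)/2$ also gives
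\begin{equation}\label{eq:eff}
s\Ncal(s)\le2\tau(\Ncal(s)/2).
\end{equation}

\smallskip\noindent\emph{Step 2: an estimator of degree $k$.} Let $k_1=\min(m,\lceil\ell/\log(1/\rho)\rceil)$, so that $k_1^2\rho^{2k_1}\tr R\le C\varepsilon_m$. Form $k_1$ disjoint groups of $\lfloor m/k_1\rfloor\ge cm/\ell$ curves. Let $\widehat\Delta_j=\Delta+\delta_j$ be obtained by substituting the sample covariance of group $j$ for $\Sigma$. The $\delta_j$ are independent and centred. A whitened curve $\xi=R^{-1/2}X$ satisfies $\E\|A\xi\|^2\langle\xi,u\rangle^2\le3\kappa^2\|A\|_2^2\|u\|^2$, by Cauchy--Schwarz. Hence
\begin{equation}\label{eq:noise}
\|M_s\delta_j\|_*^2+\|W_s\delta_j\|_*^2\le C\ell\,\Ncal(s)/m .
\end{equation}

The matrix $Z=I-\frac2{\kappa-1}W_s\Delta W_s$ has spectrum in $[-1,1]$. The generating function of the Chebyshev polynomials $U_l$ of the second kind gives
\[
(I+W_s\Delta W_s)^{-1}=(1-\rho)^2\sum_{l\ge0}\rho^lU_l(Z),\qquad\|U_l(Z)\|_\infty\le l+1 .
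\]
We run their recursion with a new group at every step. Put $\widehat U_{-1}=0$, $\widehat U_0=I$ and
\[
\widehat U_l=2\Big(I-\tfrac2{\kappa-1}W_s\widehat\Delta_{l+2}W_s\Big)\widehat U_{l-1}-\widehat U_{l-2}.
\]
For a degree $k\in[2,k_1]$, let $\widehat\Gamma_s$ be the symmetric part of
\begin{equation}\label{eq:estimator}
\widehat\Delta_1-(1-\rho)^2\,\widehat\Delta_1W_s\Big(\sum_{l=0}^{k-2}\rho^l\widehat U_l\Big)W_s\widehat\Delta_2 .
\end{equation}
By independence, $\E\widehat U_l=U_l(Z)$. So $\Gamma_s'=\E\widehat\Gamma_s$ satisfies
\begin{equation}\label{eq:bias}
\|\Gamma_s'-\Gamma_s\|_\infty\le C_0k\rho^k .
\end{equation}
We choose $k_0$ so that $C_0k\rho^k\le a/4$ for all $k\ge k_0$.

To bound the fluctuation, put $\eta_j=-\frac4{\kappa-1}W_s\delta_{j+2}W_s$. Variation of constants gives
\[
\widehat U_l=U_l(Z)+\sum_{j=1}^lU_{l-j}(Z)\,\eta_j\,\widehat U_{j-1}.
\]
Iterating this expresses $\widehat U_l$ as the sum of the products $U_{l_p}(Z)\eta_{j_p}\cdots U_{l_1}(Z)\eta_{j_1}U_{l_0}(Z)$ over $p\ge0$ and $l_0+\dots+l_p=l-p$. The indices $j_1<\dots<j_p$ are determined by the $l_i$. For fixed $p$, the weights $\rho^l\prod_i(l_i+1)$ sum to at most $\rho^p(1-\rho)^{-2(p+1)}$.

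Substitute this expansion into \eqref{eq:estimator} and into its transpose. We find that $M_s(\widehat\Gamma_s-\Gamma_s')$ is a sum of products, each containing between $1$ and $k$ distinct factors $\delta_j$. Each such factor has $M_s$ or $W_s$ immediately on its left. The products with $p$ such factors have total weight at most $C^p$. By \eqref{eq:noise} and submultiplicativity, there is a constant $C_1$ such that, with $t(s)=C_1\ell\,\Ncal(s)/m$,
\begin{equation}\label{eq:fluct}
\|M_s(\widehat\Gamma_s-\Gamma_s')\|_*\le\sum_{p=1}^k\Big(\frac{t(s)}4\Big)^{p/2}\le\sigma(s):=\max\big(t(s),t(s)^k\big)^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: choice of the degree.} Let $n'=n/\ell^{13}$. At frequency $s$ we use the degree
\[
k(s)=\max\big\{k\le k_1:\ (t(s)/\rho^2)^k\le n'\big\}.
\]
Since $\Ncal(s)\le N\le x_{k_0}$ and $n$ is large, $k(s)\ge k_0$. If $k(s)=k<k_1$, then $t(s)>\rho^2n'^{1/(k+1)}$, so that $\Ncal(s)/2\ge x_{k+1}$. By \eqref{eq:eff},
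\begin{equation}\label{eq:level}
k(s)=k<k_1\quad\Longrightarrow\quad s\Ncal(s)\le2\tau(x_{k+1}).
\end{equation}
We claim that $\sigma(s)^2\le n'$, and that
\begin{equation}\label{eq:sup}
\sigma(s)^2\,s\Ncal(s)\le\ell^{-3}\tr R+Cn'\varepsilon_m .
\end{equation}
The first claim is immediate from the definition of $k(s)$. For the second, there are three cases.
\begin{itemize}
\item If $t(s)\le\ell^{-3}$, use $s\Ncal(s)\le\tr R$.
\item If $t(s)\ge1$, then $\sigma(s)^2\le n'\rho^{2k(s)}$. Use \eqref{eq:level} when $k(s)<k_1$, and $s\Ncal(s)\le\tr R$ when $k(s)=k_1$.
\item Otherwise \eqref{eq:eff} bounds the left side by $2\tau(m/(2C_1\ell^4))$. For $k=\lceil\log n'/(2\log(1/\rho))\rceil$ we have $n'\rho^{2k}\ge\rho^2$ and $x_k\le Cm/\ell^{15}$. So the $k$th term of $\varepsilon_m$ gives the bound.
\end{itemize}

\smallskip\noindent\emph{Step 4: bias and variance for one subject.} Define $\widetilde T$ by \eqref{eq:rep} with $\widehat\Gamma_s$, of degree $k(s)$, in place of $\Gamma_s$. Let $T'=\E[\widetilde T\mid\Sigma]$. From $\int M_s^2\dd s/s=I/2$, \eqref{eq:frame} and \eqref{eq:bias}, we get
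\[
\|T'-T_Q^\Sigma\|_\infty\le a/4 .
\]
Cauchy--Schwarz in $s$, with the same identity for $M_s$, gives
\begin{equation}\label{eq:biasQ}
\|T'-T_Q^\Sigma\|_Q^2\le C\int_0^\infty k(s)^2\rho^{2k(s)}\|M_sB^{1/2}\|_2^2\ds\le C\varepsilon_m .
\end{equation}
For the last inequality, split the integral according to the value of $k(s)$. On each piece apply the last bound in \eqref{eq:spectral}, together with \eqref{eq:level} if $k(s)<k_1$.

By Minkowski's inequality, \eqref{eq:spectral}, \eqref{eq:fluct} and \eqref{eq:sup},
\begin{align*}
\E\|\widetilde T-T'\|_Q^2&\le C\Big(\int_0^\infty\sigma(s)g(s)\sqrt{s\Ncal(s)}\ds\Big)^2\le\mathcal V:=C\Big(\frac{\tr R}\ell+\ell^2n'\varepsilon_m\Big),\\
\|\widetilde T\|_*^2&\le C+C\Big(\int_0^\infty\sigma(s)g(s)\ds\Big)^2\le v:=\frac{Cn}{\ell^{11}} .
\end{align*}

\smallskip\noindent\emph{Step 5: clipping and averaging.} Let $\Lambda=n/\ell^5$. For subject $i$, put $\Phi_i=\varphi(\widetilde T_i)$, where $\varphi(x)=(1-\Lambda/|x|)_+$. Define
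\[
\widehat T=\frac1\nu\sum_{i=1}^\nu\big(\widetilde T_i-\Phi_i\widetilde T_i\big).
\]
The $i$th summand is $\widetilde T_i$ with its eigenvalues clipped to $[-\Lambda,\Lambda]$. Since $|\varphi(x)x|\le x^2/\Lambda$, clipping moves the mean by at most $v/\Lambda\le a/8$ in operator norm. By \eqref{eq:bernstein}, $\|\widehat T-\E\widehat T\|_\infty\le a/8$ outside an event of probability $CNe^{-c\ell^2}\le n^{-2}$. Together with Step 4, this proves the first assertion.

For the second, note that $0\preceq\Phi_i\preceq I$, that $\|T_i'\|_Q^2\le C\tr R$, and that
\[
\E[\Phi_i^2\mid\Sigma_i]\preceq\epsilon I,\qquad\epsilon=v/\Lambda^2=C/(n\ell).
\]
Writing $\widetilde T_i=(\widetilde T_i-T_i')+T_i'$ gives the first of the following bounds, and Cauchy--Schwarz gives the second:
\[
\E\|\Phi_i\widetilde T_i\|_Q^2\le2\mathcal V+C\epsilon\tr R,\qquad
\|\E\Phi_i\widetilde T_i\|_Q^2\le\epsilon\,\E\|\widetilde T_i\|_Q^2\le\epsilon(2\mathcal V+C\tr R).
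\]
Using independence across subjects and \eqref{eq:biasQ}, we conclude that
\[
\E\|\widehat T-\bar T\|_Q^2\le C\Big(\frac{\mathcal V}\nu+\epsilon\tr R+\varepsilon_m+\frac1{\nu^2}\sum_i\E\|T_i'-\E T_i'\|_Q^2\Big).
\]
The first three terms are at most $C\varepsilon_m+C\tr(R)/(\ell\nu)$. The last is at most $C\tr(R)/\nu$, and it vanishes when the $\Sigma_i$ are deterministic.
\end{proof}

\subsection{Upper Bound}

We now solve the equation $\E T_Q^\Sigma=I$ iteratively, using new data at each step. The result holds for every $R$, with constants that depend neither on $R$ nor on the dimension. Put
\[
\mathcal E_{n,m}=\sum_{k\ge1}k^2\rho^{2k}\,\tau\big(m\,n^{1/k}/\ell^{17}\big).
\]

\begin{theorem}\label{thm:upper}
Let $m\le n^\beta$.
\begin{enumerate}
\item[(i)] There is an estimator $\widetilde\Xi$ such that, for all $P\in\Pcal(R,\kappa)$,
\[
\E\,\Pi^2(\widetilde\Xi,\Xi)\le C\tr(R)\Big(\frac1n+m^2\rho^{2m}\Big)+C\mathcal E_{n,m}.
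\]
\item[(ii)] If $m\ge\ell^3$, there is an estimator $\widetilde\Xi$ such that, almost surely,
\[
\E\big[\Pi^2(\widetilde\Xi,\widehat\Xi_n)\mid\Sigma_1,\dots,\Sigma_n\big]\le\frac{C\tr R}{n\ell}+C\mathcal E_{n,m}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (i). If $n$ is bounded, or $m<k_0$, or $N=0$, the estimator $0$ suffices. Otherwise, by Lemma~\ref{lem:trunc} and \eqref{eq:tail}, we may work in the span of $e_1,\dots,e_N$. From now on $\Xi$ is the barycentre there, and $F(Q)=\E\Pi^2(Q,\Sigma)$.

\smallskip\noindent\emph{Step 1: one update.} Let $\eta=a^2/4$. Given $Y\in\Ycal$, let $\widehat T$ be an estimate of $\bar T=\E T_Q^\Sigma$, and put
\[
Y_+=Y+\eta(I-\widehat T),\qquad H=\widehat T-\bar T .
\]
Suppose that $\|H\|_\infty\le a/2$. By \eqref{eq:mono},
\[
(1-\eta\sqrt\kappa)Y+\eta(1-a/2)I\preceq Y_+\preceq(1-\eta)Y+\eta(1+a/2)I,
\]
so $Y_+\in\Ycal$. Let $Q_+=Y_+^{-1}RY_+^{-1}$. The gradient of $\Pi^2(\cdot,R)$ is $I-Y$ at $Q$ and $I-Y_+$ at $Q_+$. The three-point identity for Bregman divergences therefore reads
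\[
D_R(\Xi,Q_+)=D_R(\Xi,Q)-D_R(Q_+,Q)+\eta\tr\big[(I-\bar T-H)(\Xi-Q_+)\big].
\]
Write $\pi_1=\Pi(\Xi,Q)$ and $\pi_2=\Pi(Q_+,Q)$. We have $aI\preceq T_Q^\Sigma\preceq a^{-1}I$ and $F(\Xi)\le F(Q_+)$. So Lemma~\ref{lem:bregman} gives $D_R(Q_+,Q)\ge a\pi_2^2$, as well as
\begin{align*}
\tr\big[(I-\bar T)(\Xi-Q_+)\big]&=F(\Xi)-F(Q_+)-\E D_\Sigma(\Xi,Q)+\E D_\Sigma(Q_+,Q)\le-a\pi_1^2+a^{-1}\pi_2^2,\\
\big|\tr H(\Xi-Q_+)\big|&\le2\|H\|_Q(\pi_1+\pi_2)+\tfrac a2(\pi_1^2+\pi_2^2).
\end{align*}
Combining these bounds,
\[
D_R(\Xi,Q_+)\le D_R(\Xi,Q)-\tfrac{\eta a}2\pi_1^2-\tfrac a2\pi_2^2+2\eta\|H\|_Q(\pi_1+\pi_2).
\]
Since $D_R(\Xi,Q)\le2\pi_1^2$, Young's inequality yields
\begin{equation}\label{eq:contract}
D_R(\Xi,Q_+)\le(1-\theta)D_R(\Xi,Q)+C\|H\|_Q^2,\qquad\theta=\eta a/8 .
\end{equation}

\smallskip\noindent\emph{Step 2: iteration.} Start from $Y_0=I$ and make $r_0=\lceil2\ell/\theta\rceil$ updates, skipping any update that would leave $\Ycal$. In update $r=0,\dots,r_0-1$, compute $\widehat T$ by Proposition~\ref{prop:maps} from
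\[
\nu_r=\big\lfloor n/(2(r_0-r)^2)\big\rfloor\ge n/\ell^3
\]
subjects not used before. This is possible because $\sum_r\nu_r\le n$. The iterates always satisfy $D_R(\Xi,Q_r)\le C\tr R$. So \eqref{eq:contract} and Proposition~\ref{prop:maps}, applied conditionally on the past, give
\[
\E D_R(\Xi,Q_{r+1})\le(1-\theta)\,\E D_R(\Xi,Q_r)+C\Big(\varepsilon_m+\frac{\tr R}{\nu_r}+\frac{\tr R}{n^2}\Big).
\]
Now $(1-\theta)^{r_0}\le n^{-2}$ and $\sum_r(1-\theta)^{r_0-r}/\nu_r\le C/n$. As $\Pi^2(\Xi,Q_{r_0})\le D_R(\Xi,Q_{r_0})/a$, the estimator $\widetilde\Xi=Q_{r_0}$ satisfies (i).

\smallskip\noindent\emph{Step 3: proof of (ii).} Condition on the $\Sigma_i$, and replace $P$ by their empirical law, whose barycentre is $\widehat\Xi_n$. This time split the curves instead of the subjects. Each update uses all $n$ subjects, with $m'=\lfloor m/r_0\rfloor$ new curves from each, and $N$ is defined with $m'$ in place of $m$. For large $n$ we have $m'\ge m/\ell^2$ and $m'\ge c\ell^2$. Hence $\varepsilon_{m'}\le C\tr(R)/(n\ell)+\mathcal E_{n,m}$. The same recursion, with the last assertion of Proposition~\ref{prop:maps}, gives (ii).
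\end{proof}

\subsection{Lower Bound}

We now show that the trade-off between $\rho^{2k}$ and the dimension $mn^{1/k}$ is forced. We hide an orthogonal matrix $\Theta$ at the end of a chain of $k$ links. The barycentre retains a fraction of about $\rho^k$ of it, whereas the data retain far less. The loss of information at each link is measured by the following lemma.

Let $\mathsf u$ be the uniform law on the frames $V\in\Rbb^{p\times m}$ with $V^*V=I_m$, and let $q=\lfloor p/m\rfloor\ge2$.

\begin{lemma}\label{lem:frames}
If $V\sim\mu$ and $V'\sim\mathsf u$ are independent frames, then
\[
\E\,\KL\big(\Law(V'\mid V^*V')\,\big\|\,\mathsf u\big)\le\frac2q\KL(\mu\|\mathsf u).
\]
\end{lemma}

\begin{proof}
We use the following inequality from \cite[Section 3.2.1]{BCLM}. If $E_1,\dots,E_q$ are mutually orthogonal subspaces of $\Rbb^p$, and $f_l\ge0$ is a function of $U\in SO(p)$ that depends only on $U|_{E_l}$, then
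\begin{equation}\label{eq:BL}
\int\prod_lf_l^{1/2}\dd U\le\prod_l\Big(\int f_l\dd U\Big)^{1/2}.
\end{equation}
We may assume that $\KL(\mu\|\mathsf u)<\infty$. The law $\pi$ of $V^*V'$ does not depend on $\mu$, and it is also the law of $V'^*v$ for each fixed frame $v$. The left side of the lemma is the mutual information of $V'$ and $V^*V'$. It therefore equals $\int h(v)\,\mathsf u(\mathrm dv)$, where $h(v)=\KL(\Law(V^*v)\|\pi)$.

Let $v_1,\dots,v_q$ be frames with mutually orthogonal ranges $E_l$, and let $f_l$ be the density of $V^*v_l$ with respect to $\pi$. A uniform frame can be written as $U^*v_0$, with $v_0$ fixed and $U$ Haar on $SO(p)$. Then $f_l(v_0^*Uv_l)$ depends only on $U|_{E_l}$ and has integral $1$. By the Donsker--Varadhan inequality and \eqref{eq:BL},
\[
\frac12\sum_lh(v_l)=\E\log\prod_lf_l(V^*v_l)^{1/2}\le\KL(\mu\|\mathsf u).
\]
Now take the $v_l$ to be column blocks of a Haar orthogonal matrix, and average.
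\end{proof}

\begin{theorem}\label{thm:lower}
If $k\ge2$ and $p\ge m\lceil2(3n)^{1/k}\rceil$, then
\[
\Risk(I_{(k+1)p},\kappa)\ge c\,p\,k^{-3}\rho^{2k}.
\]
\end{theorem}

\begin{proof}
Let $J$ be the tridiagonal matrix indexed by $0,\dots,k$, with diagonal entries $(1+\rho^2)/(1-\rho)^2$ and off-diagonal entries $\rho/(1-\rho)^2$. Then $I\preceq J\preceq\kappa I$. For $\Theta\in O(p)$, let $P_\Theta$ be the law of
\[
\Sigma=\Ocal(J\otimes I_p)\Ocal^*,\qquad\Ocal=\diag(\Theta,O_1,\dots,O_{k-1},I_p),
\]
where the $O_j$ are independent and Haar on $O(p)$. Thus $\Theta$ is common to all subjects, while the $O_j$ are drawn anew for each. We give $\Theta$ the Haar prior.

\smallskip\noindent\emph{Step 1: the barycentre determines $\Theta$.} The law $P_I$ is invariant under conjugation by every orthogonal matrix $\diag(O,O_1',\dots,O_{k-1}',O)$. So its barycentre has the form $\xi\otimes I_p$, where the only off-diagonal entries of $\xi$ that can be non-zero are $\xi_{0k}=\xi_{k0}$. By \eqref{eq:fixed}, $I\preceq\xi\preceq\kappa I$. The optimal map from the barycentre to $\Sigma$ is $\Ocal(T_\xi^J\otimes I_p)\Ocal^*$. The $(0,k)$ block of the fixed-point equation therefore says that $(T_\xi^J)_{0k}=0$.

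Let $\xi'$ be the diagonal part of $\xi$. By \eqref{eq:map} and the resolvent identity, $\|T_{\xi'}^J-T_\xi^J\|_\infty\le C|\xi_{0k}|$. On the other hand,
\[
T_{\xi'}^J=\xi'^{-1/2}H^{1/2}\xi'^{-1/2},\qquad H=\xi'^{1/2}J\xi'^{1/2}\succeq I .
\]
Since $H$ is tridiagonal, Cramer's rule shows that $((u+H)^{-1})_{0k}$ is a constant multiple of $1/\det(u+H)$. By \eqref{eq:sqrt} and \eqref{eq:sign},
\[
|(T_{\xi'}^J)_{0k}|\ge ck^{-3/2}|(H^{-1})_{0k}|\ge ck^{-3/2}|(J^{-1})_{0k}|=ck^{-3/2}\frac{(1-\rho)^2\rho^k}{\sum_{i=0}^{k+1}\rho^{2i}} .
\]
Hence $|\xi_{0k}|\ge ck^{-3/2}\rho^k$. Put $\omega=(\xi^{1/2})_{0k}$. As $\xi_{0k}=\omega\,((\xi^{1/2})_{00}+(\xi^{1/2})_{kk})$, we also have
\begin{equation}\label{eq:signal}
|\omega|\ge ck^{-3/2}\rho^k .
\end{equation}
Conjugating by $\diag(\Theta,I,\dots,I)$, we see that the square root of the barycentre of $P_\Theta$ has $(0,k)$ block $\omega\Theta$.

\smallskip\noindent\emph{Step 2: the data say little about $\Theta$.} Let $Z_0,\dots,Z_{k+1}$ be independent $p\times m$ standard Gaussian matrices. Up to the factor $(1-\rho)^{-1}$, the curves of one subject are the columns of the matrix with blocks
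\[
\Theta(Z_0+\rho Z_1),\qquad O_j(Z_j+\rho Z_{j+1})\quad(1\le j<k),\qquad Z_k+\rho Z_{k+1}.
\]
Write $Z_j=V_jG_j^{1/2}$, where $G_j=Z_j^*Z_j$, so that $V_j$ is a uniform frame independent of $G_j$. Put $C_j=V_j^*V_{j+1}$ and
\[
X_0=Z_0+\rho Z_1,\qquad\mathcal G=(G_1,\dots,G_k,C_1,\dots,C_{k-1}).
\]
Because $O_j$ is Haar, the $j$th middle block depends on the other variables only through the Gram matrix of $Z_j+\rho Z_{j+1}$. This Gram matrix is a function of $\mathcal G$. So the curves can be generated from $(\Theta X_0,\mathcal G,V_k)$ by a kernel that does not involve $\Theta$.

Rotating all the $Z_j$ together shows that $\Law(\Theta X_0,\mathcal G)$ does not depend on $\Theta$. For $1\le j\le k$, define
\[
\mathcal F_j=\sigma(X_0,G_1,\dots,G_k,C_1,\dots,C_{j-1}),\qquad\mathcal I_j=\E\,\KL\big(\Law(V_j\mid\mathcal F_j)\,\big\|\,\mathsf u\big).
\]
For every $\Theta$, the divergence of $\Law(\Theta X_0,\mathcal G,V_k)$ from the fixed measure $\Law(X_0,\mathcal G)\otimes\mathsf u$ equals $\mathcal I_k$. Consequently, the mutual information between $\Theta$ and the data of all $n$ subjects is at most $n\mathcal I_k$.

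Now $\mathcal I_1$ is at most the mutual information of $Z_1$ and $X_0$, which is $\frac{pm}2\log(1+\rho^2)\le pm/2$. The frame $V_{j+1}$ is independent of $(\mathcal F_j,V_j)$. So Lemma~\ref{lem:frames}, applied conditionally on $\mathcal F_j$, gives $\mathcal I_{j+1}\le(2/q)\mathcal I_j$. Using $m\le p/q$ and $q\ge2(3n)^{1/k}$, we obtain
\begin{equation}\label{eq:info}
n\mathcal I_k\le\frac{npm}2\Big(\frac2q\Big)^{k-1}\le\frac{p^2}4\,n\Big(\frac2q\Big)^k\le\frac{p^2}{12}.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} A $p\times p$ standard Gaussian matrix has polar form $G=\Theta|G|$, with $\Theta$ Haar and independent of $|G|$, and $\E|G|=bI$ for some $b>0$. We have $\E\tr|G|^2=p^2$ and $\E\tr|G|^4\le3p^3$, so H\"older's inequality gives $b^2\ge p/3$. By Jensen's inequality, $\E\exp(b\tr A^*\Theta)\le\exp(\|A\|_2^2/2)$ for every matrix $A$.

Let $\bar\Theta$ be the posterior mean of $\Theta$. The Donsker--Varadhan inequality with $A=b\bar\Theta$ shows that the divergence of the posterior from the prior is at least $p\|\bar\Theta\|_2^2/6$. By \eqref{eq:info}, $\E\|\bar\Theta\|_2^2\le p/2$. So every estimator of $\Theta$ has mean squared Hilbert--Schmidt error at least $p-p/2$. Apply this to $\omega^{-1}$ times the $(0,k)$ block of $\widetilde\Xi^{1/2}$. By \eqref{eq:AY}, the Bayes risk of $\widetilde\Xi$ is at least $\omega^2p/4$, and \eqref{eq:signal} completes the proof.
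\end{proof}

\subsection{The Minimax Rate}

It remains to transfer the lower bounds to infinite dimensions. To preserve the value of $\rho$, we place the hard instances in a block on which $R$ is almost scalar.

\begin{lemma}\label{lem:block}
Assume B(1). For $k\ge1$, let $\kappa_k$ be the value of $\kappa$ that corresponds to $\rho_k=\rho(1-\frac1{2k})$. Then $\rho_k^k\ge\rho^k/2$, and for every $D\ge1$,
\[
\Risk(R,\kappa)\ge c\,(kD)^{-\alpha}\,\Risk(I_D,\kappa_k).
\]
\end{lemma}

\begin{proof}
The first claim is Bernoulli's inequality. Next, $\kappa/\kappa_k\ge1+c/k$. Cut the indices in $(rD,2rD]$ into $r=\lceil Ck\rceil$ runs of length $D$. In one of these runs, the ratio of the largest eigenvalue $\lambda$ to the smallest is at most $(2^\alpha c_2/c_1)^{1/r}\le\kappa/\kappa_k$. Let $\Vbb$ be the span of its eigenvectors, and note that $\lambda\ge c(kD)^{-\alpha}$.

If $\Sigma'$ has its law in $\Pcal(I_D,\kappa_k)$, then $\lambda\Sigma'\oplus R_{\Vbb^\perp}$ has its law in $\Pcal(R,\kappa)$. By \eqref{eq:split}, its barycentre is $\lambda\Xi'\oplus R_{\Vbb^\perp}$, and compressing an estimator to $\Vbb$ does not increase the loss. The components of the curves in $\Vbb^\perp$ are independent noise with a known law.
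\end{proof}

\begin{theorem}\label{thm:minimax}
Assume B(1), and put $\psi_{n,m}=m^{1-\alpha}e^{-\gamma\sqrt{\log n}}$. For all $n\ge2$ and $m\ge1$,
\[
c\Big(\frac1n+\frac{\rho^{2m}}{m^{2\alpha+4}}+\frac{\psi_{n,m}}{\ell^{\alpha+3/2}}\Big)\ \le\ \Risk(R,\kappa)\ \le\ C\Big(\frac1n+m^2\rho^{2m}+\ell^{17\alpha}\psi_{n,m}\Big).
\]
\end{theorem}

The middle terms matter only when $m\le C\ell$, so the two sides agree up to powers of $\log n$. We have not tried to optimise these powers, and their exact values remain open.

\begin{proof}
Both bounds rest on the identity
\begin{equation}\label{eq:opt}
\sup_{k>0}\ \rho^{2k}n^{(1-\alpha)/k}=e^{-\gamma\sqrt{\log n}},\qquad\text{attained at }k_*=\sqrt{\frac{(\alpha-1)\log n}{2\log(1/\rho)}} .
\end{equation}

For the upper bound, note that $\tau(x)\le Cx^{1-\alpha}$ for all $x>0$. Apply \eqref{eq:opt} to the terms of $\mathcal E_{n,m}$ with $k\le\ell/\log(1/\rho)$. For the remaining terms, $\sum k^2\rho^{2k}\le C\ell^2n^{-2}$. This gives
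\begin{equation}\label{eq:Epoly}
\mathcal E_{n,m}\le C\ell^{17(\alpha-1)+3}\psi_{n,m}.
\end{equation}
Theorem~\ref{thm:upper}(i) with $\beta=2/(\alpha-1)$ now gives the claim for $m\le n^\beta$. For larger $m$, use only $\lfloor n^\beta\rfloor$ curves per subject, which already gives risk at most $C/n$.

For the lower bound we treat the three terms in turn. First let $\Sigma=bR$, where $b$ equals $1$ with probability $\frac12\pm\frac1{4\sqrt n}$ and equals $\kappa$ otherwise. The barycentres are $(\E\sqrt b)^2R$, and they lie at distance $c/\sqrt n$ from each other. The divergence between the two laws of $(\Sigma_1,\dots,\Sigma_n)$ is bounded. Le Cam's two-point bound gives the term $c/n$.

The second term follows from Theorem~\ref{thm:ident} and Lemma~\ref{lem:block} with $k=m+1$ and $D=2m+2$.

For the third, take $k=\max(2,\lceil k_*\rceil)$, $p=m\lceil2(3n)^{1/k}\rceil$ and $D=(k+1)p$. Theorem~\ref{thm:lower} and Lemma~\ref{lem:block} give
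\[
\Risk(R,\kappa)\ge ck^{-2\alpha-3}p^{1-\alpha}\rho^{2k}\ge c\,\ell^{-\alpha-3/2}m^{1-\alpha}\,n^{(1-\alpha)/k_*}\rho^{2k_*},
\]
because $k_*\le k\le k_*+2$. We conclude by \eqref{eq:opt}.
\end{proof}

We can now say when the large sample theory of $\widehat\Xi_n$ is accessible from the curves.

\begin{corollary}\label{cor:transition}
Assume B(1), let $n\to\infty$, and put $m_*=(ne^{-\gamma\sqrt{\log n}})^{1/(\alpha-1)}$. There is a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] If $m\le m_*\ell^{-C}$, then $n\,\Risk(R,\kappa)\to\infty$.
\item[(ii)] If $m\ge m_*\ell^C$, there are estimators with $n\,\E\,\Pi^2(\widetilde\Xi,\widehat\Xi_n)\to0$, uniformly over $\Pcal(R,\kappa)$. Hence, whenever $\sqrt n(\widehat\Xi_n^{1/2}-\Xi^{1/2})$ converges in law in the Hilbert--Schmidt norm, $\sqrt n(\widetilde\Xi^{1/2}-\Xi^{1/2})$ has the same limit.
\end{enumerate}
\end{corollary}

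\begin{proof}
We have $n\psi_{n,m}=(m_*/m)^{\alpha-1}$, so (i) follows from Theorem~\ref{thm:minimax}. For (ii), keep $\lceil m_*\ell^C\rceil$ curves per subject, and apply Theorem~\ref{thm:upper}(ii), \eqref{eq:Epoly} and \eqref{eq:AY}.
\end{proof}

For large matrices the same bounds give a staircase: the relative risk stays at a positive level, which is determined by an integer.

\begin{corollary}\label{cor:highdim}
Let $m=\lfloor d^u\rfloor$ and $n=\lfloor d^v\rfloor$, with $0<u<1\le v$. Suppose that $k-1<v/(1-u)<k$ for an integer $k$. Then, for all large $d$,
\[
c\,k^{-4}\rho^{2k}\le d^{-1}\Risk(I_d,\kappa)\le C\,k^2\rho^{2k}.
\]
\end{corollary}

\begin{proof}
For $j<k$ we have $u+v/j>1$, so the $j$th term of $\mathcal E_{n,m}$ vanishes for large $d$. The other terms are at most $dj^2\rho^{2j}$, and Theorem~\ref{thm:upper}(i) gives the upper bound. Since $u+v/k<1$, Theorem~\ref{thm:lower} applies with $p=\lfloor d/(k+1)\rfloor$. Pad its covariances with an identity block, as in Lemma~\ref{lem:block}.
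\end{proof}

Finally, we remove the need to know $R$. It is enough to know how far $\Sigma$ can deviate from its arithmetic mean.

\begin{corollary}\label{cor:adapt}
Given $\theta$, $\kappa$ and $\beta$, there is an estimator depending on no other parameter with the following property. It satisfies the upper bound of Theorem~\ref{thm:minimax} for $m\le n^\beta$ whenever $P\in\Pcal(R,\kappa)$, where $R=\theta\,\E\Sigma$ satisfies B(1).
\end{corollary}

Every law in $\Pcal(R,\kappa)$ is of this form with $(\theta,\kappa)$ replaced by $(1/\kappa,\kappa^2)$. So ignorance of $R$ and $\alpha$ costs at most a change in the value of $\rho$.

\begin{proof}
We may assume that $n$ is large. Let $S=\E\Sigma$, with eigenvalues $\mu_j$, and let $\widehat S$ be the pooled sample covariance of the first $\lfloor n/2\rfloor$ subjects. Put $D=\lceil m\sqrt n\rceil$, $\delta=\mu_D/\ell^2$ and $S_\delta=S+\delta I$. Then $\bar N=\tr(SS_\delta^{-1})\le C\ell^2D$. We claim that, with probability at least $1-Cn^{-2}$,
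\begin{equation}\label{eq:pilot}
\|S_\delta^{-1/2}(\widehat S-S)S_\delta^{-1/2}\|_\infty\le\ell^{-2}.
\end{equation}

The operators $S_\delta^{-1/2}\Sigma_iS_\delta^{-1/2}$ are dominated by $CSS_\delta^{-1}$. By \eqref{eq:bernstein}, their average is within $\ell^{-2}/3$ of its mean, except with probability $C\bar Ne^{-cn/\ell^4}$.

Now condition on the $\Sigma_i$, and replace $z=S_\delta^{-1/2}X_{ij}$ by $0$ when $\|z\|^2>C\ell\bar N$. By Gaussian concentration, for large $C$ this affects no curve with probability $1-n^{-2}$, and it moves the mean of $z\otimes z$ by at most $1/n$ in norm. The truncated operators $z\otimes z$ have norm at most $C\ell\bar N$ and second moment dominated by $C\bar NSS_\delta^{-1}$. By \eqref{eq:bernstein}, their average is within $\ell^{-2}/3$ of its mean, except with probability $C\bar Ne^{-cnm/(\ell^4\bar N)}\le n^{-2}$. This proves the claim.

Let $\Vbb$ be spanned by the top $D$ eigenvectors of $\widehat S$. On the event \eqref{eq:pilot}, the $j$th eigenvalue of $\widehat S$ lies in $[\mu_j/2,3\mu_j]$ for $j\le D$. It follows that
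\[
(1-3\ell^{-2})\widehat S_\Vbb\preceq S_\Vbb\preceq(1+3\ell^{-2})\widehat S_\Vbb,\qquad\|S_{\Vbb^\perp}\|_\infty\le C\mu_D .
\]
Compression does not increase eigenvalues, so $\tr S_{\Vbb^\perp}\le\sum_j\min(\mu_j,C\mu_D)\le CD^{1-\alpha}\le C\psi_{n,m}$. By Lemma~\ref{lem:trunc}, it suffices to estimate the barycentre of $\Sigma_\Vbb$. Its law lies in $\Pcal(R',\kappa')$, where
\[
R'=\theta(1-3\ell^{-2})\widehat S_\Vbb,\qquad\kappa'=\kappa\,\frac{1+3\ell^{-2}}{1-3\ell^{-2}} .
\]
Apply Theorem~\ref{thm:upper}(i) to the remaining subjects with these parameters. The eigenvalues of $R'$ are at most $Cj^{-\alpha}$, so \eqref{eq:Epoly} holds. Replacing $\kappa$ by $\kappa'$ multiplies $\rho$ by $1+O(\ell^{-2})$, which changes the bound only by a constant factor. Off the event \eqref{eq:pilot}, the estimator still has trace at most $C\tr\widehat S$. By Cauchy--Schwarz, that event contributes at most $C/n$ to the risk.
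\end{proof}

\end{document}
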